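# A short proof of the Domanov–De Lathauwer theorem on rank-$(1,L_r,L_r)$ decompositions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the main theorem of Domanov and De Lathauwer on the uniqueness and computation of decompositions into multilinear rank-$(1,L_r,L_r)$ terms. All five statements are proved under the original hypotheses, using only elementary linear algebra. The proof also shows that one hypothesis can be weakened.

## 1. The theorem

Let $\mathbb F$ be $\mathbb R$ or $\mathbb C$, and write $u\cdot a=u^Ta$. Consider an $I\times J\times K$ tensor

$$\mathcal T=(t_{ijk})=\sum_{r=1}^R a_r\circ E_r,\qquad 0\ne a_r\in\mathbb F^I,\quad E_r\in\mathbb F^{J\times K},\quad \operatorname{rank}E_r=L_r\ge1. \tag{1}$$

A *competitor* is any decomposition $\mathcal T=\sum_{r=1}^R\tilde a_r\circ\tilde E_r$ with $\tilde a_r\neq0$ and $\operatorname{rank}\tilde E_r\le L_r$. Zero terms are allowed. We call (1) *unique* if every competitor has the same terms up to order. An object is *computable* if it can be obtained from $\mathcal T$ alone by solving linear systems and performing one simultaneous eigenvalue decomposition (EVD).

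Put $A=[a_1\ \cdots\ a_R]$, $\rho=\operatorname{rank}A$ and $m=R-\rho+2$. Let $k_A$ be the largest $k$ such that any $k$ columns of $A$ are independent. Subspaces are *independent* if their sum is direct.

With the slices $H_i=(t_{ijk})_{j,k}$ and $T_k=(t_{ijk})_{i,j}$, define

$$H(u)=\sum_iu_iH_i=\sum_r(u\cdot a_r)E_r,\qquad T(f)=\sum_kf_kT_k=\sum_ra_r(E_rf)^T.$$

Set

$$N_r=\bigcap_{s\ne r}\ker E_s,\qquad d_r=\dim N_r,\qquad Q=\sum_r\binom{d_r+1}2.$$

Finally, $Q_2(\mathcal T)$ is the matrix with rows indexed by $(i<i',\,j<j')$, columns indexed by $k\le k'$, and entries

$$t_{ijk}t_{i'j'k'}+t_{ijk'}t_{i'j'k}-t_{ij'k}t_{i'jk'}-t_{ij'k'}t_{i'jk}.$$

**Theorem 1** ([1, Theorem 2.5]). *Assume that*

- **(H1)** *the map $f\mapsto T(f)$ is injective, that is, the third unfolding has rank $K$;*
- **(H2)** *$d_r\ge1$ for all $r$;*

*and that at least one of the following holds:*

- **(H3)** *$k_A\ge2$, and the column spaces of any $m$ of the $E_r$ are independent;*
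- **(H4)** *$\dim\ker Q_2(\mathcal T)=Q$.*

*Consider the conditions*

- **(a)** *$K\ge\sum L_r-\min L_r+1$ and $k_A\ge2$;*
- **(b)** *$\rho=R$;*
- **(c)** *$k_A=\rho<R$, (H3) holds, and the row spaces of any $m$ of the $E_r$ are independent;*
- **(d)** *$[E_1^T\ \cdots\ E_R^T]^T$ has rank $\sum L_r$;*
- **(e)** *$\binom{K+1}2-Q>\sum_{r<s}L_rL_s-\min_{r<s}L_rL_s$.*

*Then:*

1. *$A$ is computable up to order and scaling of its columns.*
2. *Under (b) or (c), decomposition (1) is computable.*
3. *Under (a), every competitor has $R$ nonzero terms, and each $\tilde a_r$ is proportional to a column of $A$.*
4. *Under (a) and (e), every competitor has first factor matrix $A$, up to order and scaling.*
5. *Under (a) and (b), or (a) and (c), or (d), decomposition (1) is unique and computable.*

### Previous work

The only proof of Theorem 1 that I know is the original one, in Sections 3–4 and Appendices D–G of [1]. It uses a compound-matrix factorization of $Q_2(\mathcal T)$ and a separate analysis of each factor. It also imports two decomposition theorems: one on joint block diagonalization [4], and De Lathauwer's theorem for two full-rank factors [3, Theorem 4.1].

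Linearizing the $2\times2$ minors goes back to De Lathauwer's treatment of rank-one terms [2]. Johnston, Lovitz and Vijayaraghavan [7] simplified and generalized that method, but their results on block terms require independent $a_r$. The Lovitz–Petrov theorem [9] and Sivan's recent algorithmic proof of it [10] concern rank-one terms. None of these results contains Theorem 1.

### What is new

We write $\ker Q_2(\mathcal T)$ as the space of symmetric solutions of

$$H(u)XH(v)^T=H(v)XH(u)^T.$$

The three long parts of the original proof are then replaced as follows.

- **The kernel.** Multiplying this equation by two projections determines its solutions under (H3). This replaces the compound matrices and dimension counts.
- **The matrix $A$.** The entries of the normalized $a_r$ are the eigenvalues of explicit operators on the solution space. This replaces joint block diagonalization.
- **The matrices $E_r$.** Under (c), their column spaces are intersections of known subspaces. This replaces the auxiliary tensors, their EVDs and the appeal to [3].

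From [1] I retain the intermediate goal (4) below, the counting ideas in Step 4, and the averaging of rank inequalities in Step 5. Reading ratios of coefficients as eigenvalues is the classical matrix pencil idea [6, 8].

Section 2 is the complete proof and invokes no cited result. Sections 3 and 4 are supplements.

## 2. Proof of Theorem 1

Define

$$\mathcal S=\{X=X^T\in\mathbb F^{K\times K}:\ H(u)XH(v)^T=H(v)XH(u)^T\ \text{ for all }u,v\}.$$

This is $\ker Q_2(\mathcal T)$ in matrix form. Indeed, given $g=(g_{kk'})_{k\le k'}$, let $X$ be symmetric with $X_{kk'}=g_{kk'}$ for $k<k'$ and $X_{kk}=2g_{kk}$. The entries of $Q_2(\mathcal T)g$ are then $(H_iXH_{i'}^T-H_{i'}XH_i^T)_{jj'}$, and this expression is skew in $(i,i')$ and in $(j,j')$.

In the expansion of $H(u)XH(v)^T-H(v)XH(u)^T$, the coefficient of $E_rXE_s^T$ is $(u\cdot a_r)(v\cdot a_s)-(v\cdot a_r)(u\cdot a_s)$. It vanishes when $a_r$ and $a_s$ are proportional. So, for symmetric $X$,

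$$E_rXE_s^T=0\ \text{ for all } r<s \text{ with } a_r,a_s \text{ not proportional}\quad\Longrightarrow\quad X\in\mathcal S. \tag{2}$$

Since $\mathcal S$ depends only on $\mathcal T$, the same implication holds for every competitor.

### Step 1. The structure of $\mathcal S$

By (H1), $\bigcap_r\ker E_r=0$. Hence the matrix obtained by stacking the $E_r$ has a left inverse $[G_1\ \cdots\ G_R]$. Put $P_r=G_rE_r$. Then

$$\sum_rP_r=\mathrm{Id},\qquad P_r=0\text{ on }N_s\ (s\ne r),\qquad\text{and hence}\quad P_r=\mathrm{Id}\text{ on }N_r. \tag{3}$$

In particular, the $N_r$ are independent.

Let $\mathcal S_r$ be the space of symmetric matrices whose columns lie in $N_r$. It has dimension $\binom{d_r+1}2$ and lies in $\mathcal S$ by (2). If $X=\sum X_r$ with $X_r\in\mathcal S_r$, then (3) gives $X_r=XP_r^T$, so the sum of the $\mathcal S_r$ is direct. We claim that

$$\mathcal S=\mathcal S_1\oplus\dots\oplus\mathcal S_R. \tag{4}$$

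Under (H4), both sides have dimension $Q$, and the claim follows.

Under (H3), fix $X\in\mathcal S$ and $r\ne s$. Extend $a_r,a_s$ to a basis of $\operatorname{col}A$ consisting of columns of $A$. Let $\Gamma$ consist of $r$, $s$ and the $R-\rho$ indices outside this basis, so that $|\Gamma|=m$. Choose $u$ with $u\cdot a_r=1$ that annihilates the other basis vectors, and choose $v$ likewise for $a_s$. Then $H(u)-E_r$ and $H(v)-E_s$ are combinations of the $E_t$ with $t\in\Gamma\setminus\{r,s\}$.

By (H3), for each $t\in\Gamma$ there is a projection $\Pi_t$ that fixes $\operatorname{col}E_t$ and kills the other column spaces indexed by $\Gamma$. Thus $\Pi_rH(u)=E_r$, $\Pi_sH(v)=E_s$ and $\Pi_rH(v)=0$. Therefore

$$E_rXE_s^T=\Pi_r\,H(u)XH(v)^T\,\Pi_s^T=\Pi_r\,H(v)XH(u)^T\,\Pi_s^T=0.$$

This holds for all $r\neq s$, so the columns of $XP_s^T=XE_s^TG_s^T$ lie in $N_s$. By (3), $XP_s^T=P_sXP_s^T$, which is symmetric and so belongs to $\mathcal S_s$. Now $X=\sum_sXP_s^T$ proves (4).

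### Step 2. Slice combinations of rank one

We have

$$\operatorname{rank}T(f)\le1\quad\Longrightarrow\quad f\in N_r\text{ for some }r. \tag{5}$$

Indeed, if $T(f)=zy^T$, then $H(u)f=(u\cdot z)y$ for all $u$, so $ff^T\in\mathcal S$. If $f\neq0$, one of its components $f(P_rf)^T\in\mathcal S_r$ is nonzero, and therefore $f\in N_r$.

It follows that **no two columns of $A$ are proportional**. Otherwise, for such a pair $a_r,a_s$, take nonzero $f\in N_r$ and $g\in N_s$. Then $T(f+g)$ has rank at most one, but by independence $f+g$ lies in no $N_t$.

### Step 3. Computing $A$ (statement 1)

For $X=\sum X_r\in\mathcal S$ we have

$$H(u)X_r=(u\cdot a_r)E_rX_r,\qquad\text{and so}\qquad G_rH(u)XP_r^T=(u\cdot a_r)X_r. \tag{6}$$

Thus $X\mapsto H(u)X$ is injective on $\mathcal S$ exactly when all $u\cdot a_r\ne0$. Fix such a $u$. It can be found by testing injectivity for $u=(1,\tau,\dots,\tau^{I-1})$, since at most $R(I-1)$ values of $\tau$ fail.

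Define operators $M_1,\dots,M_I$ on $\mathcal S$ by the linear equations

$$H(u)\,M_i(X)=H_iX.$$

By (6), these equations have a unique solution, and $M_i$ acts on $\mathcal S_r$ as the scalar $(a_r)_i/(u\cdot a_r)$. So the $M_i$ are simultaneously diagonalizable over $\mathbb F$, and their joint eigenvalues are the vectors $a_r/(u\cdot a_r)$. All of these occur by (H2), and they are distinct by Step 2.

One simultaneous EVD therefore yields $R$, the columns of $A$ up to scale, and the eigenspaces $\mathcal S_r$. It also yields $N_r$, which is spanned by the columns of the matrices in $\mathcal S_r$. From now on, absorb the scale factors into the $E_r$.

### Step 4. The first factor of a competitor (statements 3 and 4)

By (H1), condition (d) says that $K=\sum L_r$. So both (a) and (d) imply $K>\sum L_r-\min L_r$. Assume this inequality, and take a competitor. Each space $\tilde N_r=\bigcap_{s\ne r}\ker\tilde E_s$ has dimension at least $K-\sum_{s\ne r}L_s\ge1$.

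For $0\ne f\in\tilde N_r$, the matrix $T(f)=\tilde a_r(\tilde E_rf)^T$ is nonzero by (H1). Hence $\tilde E_r\ne0$. By (5), $f$ lies in some $N_t$, so also $T(f)=a_t(E_tf)^T$, and $\tilde a_r$ is proportional to $a_t$. This proves statement 3.

By Step 2, the index $t=\pi(r)$ is determined by $\tilde a_r$. After rescaling,

$$\tilde a_r=a_{\pi(r)},\qquad \tilde N_r\subseteq N_{\pi(r)}.$$

Suppose $\pi(p)=\pi(q)$ with $p<q$. Each condition $\tilde E_rX\tilde E_s^T=0$ amounts to at most $L_rL_s$ linear equations, and in (2) the pair $(p,q)$ is not needed. Hence

$$Q=\dim\mathcal S\ \ge\ \binom{K+1}2-\sum_{r<s}L_rL_s+L_pL_q,$$

which contradicts (e). So under (e) the map $\pi$ is a permutation. This proves statement 4.

### Step 5. The matrices $E_r$ (statements 2 and 5)

For a competitor as in Step 4, put $F_t=\sum_{\pi(r)=t}\tilde E_r$. Then

$$\mathcal T=\sum_ta_t\circ F_t,\qquad \sum_t\operatorname{rank}F_t\le\sum_tL_t. \tag{7}$$

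For uniqueness it suffices to show that $F_t=E_t$ for all $t$. Indeed, every $F_t$ is then nonzero, so $\pi$ is onto and hence a permutation. In each case below we compute the $E_t$ without using (a), and show that $F_t=E_t$.

**Case (b).** The $a_t$ are independent, so the linear system $\mathcal T=\sum a_t\circ Y_t$ has the single solution $Y_t=E_t$.

**Case (d).** Here $\dim N_r\ge K-\sum_{s\ne r}L_s=L_r$, so $\mathbb F^K=\bigoplus N_r$. The matrix $E_r$ vanishes on $N_s$ for $s\ne r$, and on $N_r$ it is read off from $T(f)=a_r(E_rf)^T$. This computes $E_r$.

The independence in (3) used only (H1), so likewise $\mathbb F^K=\bigoplus\tilde N_r$. Let $f\in\tilde N_r$ and $t=\pi(r)$. Then $E_sf=0=F_sf$ for $s\ne t$, and $a_t(E_tf)^T=T(f)=a_t(F_tf)^T$. Such vectors $f$ span $\mathbb F^K$, so $F_s=E_s$ for all $s$.

**Case (c).** Write $\mathcal B_t=\operatorname{col}E_t$ and $\mathcal B_\Omega=\sum_{t\in\Omega}\mathcal B_t$. Let $\Omega$ range over the subsets of $\{1,\dots,R\}$ of size $m-1$.

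Since $k_A=\rho$, the $\rho-1$ columns outside $\Omega$ span a hyperplane of $\operatorname{col}A$ that contains no other column. So from $A$ we can compute $u_\Omega$ with $u_\Omega\cdot a_t\ne0$ exactly for $t\in\Omega$. Then

$$H(u_\Omega)=\sum_{t\in\Omega}(u_\Omega\cdot a_t)E_t,\qquad \operatorname{col}H(u_\Omega)=\mathcal B_\Omega=\bigoplus_{t\in\Omega}\mathcal B_t. \tag{8}$$

The column space is all of $\mathcal B_\Omega$ because independence of the row spaces makes $f\mapsto(E_tf)_{t\in\Omega}$ map onto $\prod_{t\in\Omega}\mathcal B_t$. Moreover,

$$\mathcal B_r=\bigcap_{\Omega\ni r}\mathcal B_\Omega. \tag{9}$$

In fact, fix a set $\Gamma\ni r$ of size $m$. The sum $\mathcal B_\Gamma$ is direct, so the sets $\Omega=\Gamma\setminus\{s\}$ with $s\in\Gamma\setminus\{r\}$ already give this intersection.

By (8) and (9), every $\mathcal B_r$ is computable. Splitting the columns of $H(u_\Omega)$ along the direct sum in (8) then gives the $E_t$.

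For uniqueness, (7) gives $H(u_\Omega)=\sum_{t\in\Omega}(u_\Omega\cdot a_t)F_t$. Hence

$$\mathcal B_\Omega\subseteq\sum_{t\in\Omega}\operatorname{col}F_t,\qquad\text{and so}\qquad\sum_{t\in\Omega}L_t\le\sum_{t\in\Omega}\operatorname{rank}F_t. \tag{10}$$

Every $t$ lies in the same number of sets $\Omega$. Summing over $\Omega$ and comparing with (7) therefore forces equality throughout (10). Thus $\operatorname{col}F_t\subseteq\mathcal B_\Omega$ whenever $t\in\Omega$, and (9) gives $\operatorname{col}F_t\subseteq\mathcal B_t$. The splitting of $H(u_\Omega)$ along a direct sum is unique, so $F_t=E_t$. $\qquad\blacksquare$

## 3. Supplement: a weaker condition (c)

The proof used the independence of only $m-1$ row spaces at a time. For rank-one terms, this asymmetry between $m$ and $m-1$ already appears in [5]. The assumption $k_A=\rho$ can also be removed.

**Proposition 2.** *Theorem 1 remains true with (c) replaced by*

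- **(c′)** *(H3) holds, and the row spaces of any $m-1$ of the $E_r$ are independent.*

*Proof.* Call a subspace $W$ a *flat* if it is spanned by columns of $A$, and put $\Omega(W)=\{t:a_t\notin W\}$. In Case (c), let $\Omega$ range over the sets $\Omega(W)$ with $\dim W=\rho-1$. These have at most $m-1$ elements, so (8) still holds. It remains to justify (9) and the averaging.

For (9), take a basis of $\operatorname{col}A$ consisting of columns and containing $a_r$. The other basis vectors span a flat, which defines a set $\Omega\ni r$. Let $s\in\Omega\setminus\{r\}$. Since $a_s$ is not proportional to $a_r$, it can be exchanged for a basis vector other than $a_r$. The new basis defines a set $\Omega'\ni r$ with $s\notin\Omega'$. Both sets avoid the $\rho-2$ remaining basis indices, so $|\Omega\cup\Omega'|\le m$. Hence

$$\mathcal B_\Omega\cap\mathcal B_{\Omega'}=\mathcal B_{\Omega\cap\Omega'}\subseteq\mathcal B_{\Omega\setminus\{s\}}.$$

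Intersecting over $s$ gives (9).

For the averaging, let $W$ be a flat of dimension at most $\rho-2$. Let $W_1,\dots,W_k$ be the flats of dimension $\dim W+1$ that contain it. Then $k\ge2$, and each column outside $W$ lies in exactly one $W_j$. In terms of indicator vectors,

$$(k-1)\mathbf 1_{\Omega(W)}=\sum_j\mathbf 1_{\Omega(W_j)}.$$

Iterating from $W=0$ writes the all-ones vector as a combination of all our vectors $\mathbf 1_\Omega$ with strictly positive weights. Sum (10) with these weights and finish as before. $\blacksquare$

The number $m-1$ cannot be lowered in general. Take pairwise independent $a_1,a_2,a_3\in\mathbb F^2$ with sum zero, so that $m=3$. Take bases $(b_j)$ of $\mathbb F^6$ and $(c_k)$ of $\mathbb F^5$, and put

$$E_1=b_1c_1^T+b_2c_2^T,\qquad E_2=b_3c_1^T+b_4c_3^T,\qquad E_3=b_5c_4^T+b_6c_5^T.$$

Then (H1)–(H3) and (a) hold. But adding $b_5c_1^T$ to all three matrices changes neither their ranks nor $\mathcal T$.

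## 4. Supplement: the two generic bounds

The abstract of [1] also announces two sufficient conditions for generic uniqueness, which are separate from Theorem 1. For completeness we prove them by a standard dimension count, in the spirit of [11] and [1, Appendix I].

**Proposition 3** ([1]). *Write $E_r=B_rC_r^T$, where $B_r$ and $C_r$ have $L_r\le\min(J,K)$ columns. Put $B=[B_1\ \cdots\ B_R]$ and $C=[C_1\ \cdots\ C_R]$. Decomposition (1) is unique for almost all $(A,B,C)$ if*

- *(i) all $L_r=L$ and $R\le\min\big(I,(J-L)(K-L)\big)$, or*
- *(ii) $\sum L_r\le\min\big(K,(I-1)(J-1)\big)$ and $L_r+L_s\le J$ for $r\ne s$.*

*Proof.* We use the following fact.

$(*)$ Let $U,W$ be open subsets of affine spaces, and let $\Phi:U\times W\to\mathbb F^{p\times q}$ be a polynomial submersion. If $\ell<\min(p,q)$ and $\dim W<(p-\ell)(q-\ell)$, then for almost every $x\in U$ we have $\operatorname{rank}\Phi(x,w)>\ell$ for all $w\in W$.

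Indeed, the matrices of rank at most $\ell$ form finitely many manifolds of codimension at least $(p-\ell)(q-\ell)$. Their preimages have dimension less than $\dim U$, so they project to null sets in $U$.

(i) Restrict to $B,C$ all of whose submatrices have maximal rank. Consider $\Phi=\sum_{r\in\Omega}w_rB_rC_r^T$, where $n=|\Omega|\ge2$, all $w_r\ne0$, and one $w_r$ is normalized to $1$. If $nL\le\min(J,K)$, then $\operatorname{rank}\Phi=nL>L$. Otherwise one of $[B_r]_{r\in\Omega}$ and $[C_r]_{r\in\Omega}$ has full row rank, and $\Phi$ is linear and surjective in the other. Then $(*)$ applies with $\ell=L$ and $\dim W=n-1<R$.

So almost surely the $E_r$ are independent, and their multiples are the only matrices of rank at most $L$ in their span. Almost surely $\rho=R$, so this span equals $\operatorname{span}\{H_i\}$. It is therefore contained in the span of the $R$ matrices $\tilde E_r$ of any competitor, which must then be a basis of it. Thus the $\tilde E_r$ are the $E_r$ up to order and scale, and independence determines the $\tilde a_r$.

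(ii) Fix $A$ with $k_A=\min(I,R)$. Consider $\Phi(B,g)=\sum_ra_r(B_rg_r)^T$, where $g_r\in\mathbb F^{L_r}$ is nonzero exactly for $r\in\Omega$, and $|\Omega|\ge2$. If $|\Omega|\le I$, the relevant $a_r$ are independent. Then $\operatorname{rank}\Phi\ge2$, because almost surely every $[B_r\ B_s]$ has full column rank. If $|\Omega|>I$, then $\Phi$ is linear and surjective in $B$. After normalizing one coordinate of $g$ to $1$, $(*)$ applies with $\ell=1$ and $\dim W<\sum L_r$.

Since $T(f)=\Phi(B,C^Tf)$, almost surely (5) holds and $\ker T=\ker C^T$ has codimension $\sum L_r$. For any competitor, $\bigcap\ker\tilde E_r$ lies in $\ker T$ and has codimension at most $\sum L_r$, so the two spaces coincide. Passing to the quotient by this space, we may assume $K=\sum L_r$. Now (H1), (H2), (d) and (5) hold, and these are all that the uniqueness argument in Case (d) uses. $\blacksquare$
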